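\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kL}{\mathcal{L}}
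\newcommand{\kO}{\mathcal{O}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\kV}{\mathcal{V}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\title[Cauchy kernels and Yang--Baxter equations]{Cauchy kernels on genus one
fibrations and Yang--Baxter equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burban and Kreussler attached to a genus one fibration with a section and
integral fibres an analytic family of solutions of the associative Yang--Baxter
equation. The classical limits are elliptic, trigonometric or rational
according to the type of the fibre. We give a short proof of this theorem,
which uses neither $A_\infty$-structures nor a classification of vector bundles
on cubic curves. It also yields a normal form, analytic along the base, that
depends only on the differences of both pairs of spectral parameters.
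\end{abstract}

\maketitle

\section{Introduction}

Classical $r$-matrices come in three kinds, and so do irreducible plane cubics.
Belavin and Drinfeld \cite{BD} proved that a non-degenerate solution of the
classical Yang--Baxter equation is, up to equivalence, elliptic, trigonometric
or rational. A Weierstra\ss{} cubic is smooth, nodal or cuspidal. Polishchuk
\cite{P1} found that triple Massey products between stable vector bundles and
points on such a curve satisfy the \emph{associative} Yang--Baxter equation,
of which the classical one is a limit. Burban and Kreussler \cite{BK} carried
this construction over to families of curves. The purpose of this article is
to give a short proof of their main result.

\medskip
\noindent
\emph{Consider a genus one fibration $E \to T$ with a section and integral
fibres, and the moduli space $M \to T$ of stable vector bundles of coprime rank
$n$ and degree $d$ on its fibres. The universal family determines, up to gauge
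equivalence, a meromorphic germ
$$
r(t; v_1, v_2; y_1, y_2) \in \Mat_n(\CC) \otimes \Mat_n(\CC),
\qquad t \in T, \quad v_i \in M_t, \quad y_i \in E_t.
$$
It is a unitary solution of the associative Yang--Baxter equation for every
$t$, is analytic in $t$, and commutes with base change. Its classical limit is
\begin{itemize}
\item elliptic on the smooth fibres;
\item trigonometric on the nodal fibres;
\item rational on the cuspidal fibres.
\end{itemize}}

\medskip
\noindent
The precise statement is Theorem \ref{T:main}. It contains the result announced
in the introduction of \cite{BK}, as well as Theorems 6.13 and 7.5 there.

The existing proof draws on several theories. In \cite{BK} the equation comes
from a cyclic $A_\infty$-structure on the derived category of a smooth fibre
and passes to singular fibres by continuity. The later accounts of Polishchuk
\cite{P4} and of Burban and Peruzzi \cite{BP} also deduce it from a cyclic
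$A_\infty$-structure. The dependence on $v_2 - v_1$ is established in
\cite{BK} one curve at a time, after describing the stable bundles by
automorphy factors or by matrix problems. The type of the classical limit was
found by computing it. This was done by Polishchuk \cite{P1, P2} for smooth and
nodal curves, and by Burban and Henrich \cite{BH} for the cuspidal curve, where
the case of general $(n,d)$ had been left as a conjecture in
\cite[Remark 7.9]{BK}. The correspondence of types is also part of the general
theory of sheaves of Lie algebras on cubics, see Burban and Galinat \cite{BG}
and Abedin \cite{Abedin}.

Our proof rests on one principle: a meromorphic section of a vector bundle
without cohomology is determined by its polar parts. The tensor $r$ is the
Cauchy kernel of such a bundle, and the Yang--Baxter equation amounts to the
vanishing of two residues. For the remaining assertions we use that a Cauchy
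kernel inherits every symmetry of its bundle. Near a given bundle $\kV$, the
moduli space consists of the twists $\kV \otimes \kL_v$ by line bundles of
degree zero, which we trivialize by the Weierstra\ss{} $\sigma$-function. A
comparison of determinants shows that the translation $\tau_s$ of the curve
acts by
$$
\tau_s^* \kV \cong \kV \otimes \kL_{sd/n}.
$$
These isomorphisms give a trivialization in which, with $v = v_2 - v_1$ and
$y = y_2 - y_1$,
\begin{equation}\label{E:normal}
r(t; v_1, v_2; y_1, y_2) =
\frac{\sigma_t(v+y)}{n\, \sigma_t(v)\, \sigma_t(y)}\; \one \otimes \one
+ \rho(t; v, y).
\end{equation}
Here $\rho$ takes values in $\sln \otimes \sln$ and is regular at $v = 0$. For
$s = nu$ the isomorphisms are algebraic in the point $u$ of the curve. Hence
$\rho(t; 0, nu)$ is a rational function on $E_t$, which gives the three types
at once. The only case distinction in the argument is the verification of
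Abel's theorem for the two degenerate $\sigma$-functions.

Formula \eqref{E:normal} also answers the two questions of
\cite[Remark 7.7]{BK}: whether dependence on $v_2 - v_1$ can be achieved in
families, and whether the same is possible for $y_2 - y_1$. For a single smooth
or nodal curve, such a form is known from the explicit formulae of
\cite{P1, P2}.

Several ingredients are borrowed. The description of $r$ by residue and
evaluation maps, which serves as its definition both in \cite[Section 5]{BK}
and here, is due to Polishchuk \cite{P1}. He related it in \cite{P3} to the
non-abelian Szeg\H{o} kernel \cite{Fay}. The proof of the classical
Yang--Baxter equation by cancelling residues goes back to Cherednik
\cite{Cherednik} and is worked out in \cite{BG}; Proposition \ref{P:AYBE} is
its associative counterpart. The work closest to Section \ref{S:action} is
\cite{BP}, which follows \cite{P4}. There, on a single curve, the algebra
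$\sEnd(\kV)$ is split by the trace, and twisting by line bundles gives the
dependence on $v_2 - v_1$. On a smooth curve, the formula for $\tau_s^*\kV$ is
the semi-homogeneity of stable bundles, known from Atiyah \cite{Atiyah} and
Mukai \cite{Mukai}. Our contribution is to derive this symmetry uniformly over
the fibration and to let it replace the classifications and computations.

The article has the following structure. Sections \ref{S:YBE} and
\ref{S:curves} fix the equations and the standard facts that we use. In Section
\ref{S:kernel} we construct $r$ and prove the associative Yang--Baxter
equation. The normal form is obtained in Section \ref{S:action} and the
classical limit is treated in Section \ref{S:limit}. Section \ref{S:summary}
assembles the main theorem. No result of \cite{BK} is used in the proofs.

\medskip
\noindent
\emph{Notation}. We work with complex spaces. The smooth locus of $E \to T$ is
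$\breve{E}$, and $\kF|_x$ is the fibre of a vector bundle $\kF$ at $x$. A
vector bundle on a projective curve is \emph{acyclic} if its $H^0$ and $H^1$
vanish. We write $\one$ for the identity matrix and
$\pr: \Mat_n(\CC) \to \sln$ for the projection with kernel $\CC\one$.

\section{Yang--Baxter equations}\label{S:YBE}

For $c \in \Mat_n(\CC)^{\otimes 2}$, let $c^{ij} \in \Mat_n(\CC)^{\otimes 3}$
have the first factor of $c$ in position $i$, the second in position $j$, and
$\one$ in the remaining position. Given a function $r(v_1, v_2; y_1, y_2)$ with
values in $\Mat_n(\CC)^{\otimes 2}$, we abbreviate
$$
r^{ij}_{kl} = r(v_k, v_l; y_i, y_j)^{ij}.
$$
The \emph{unitarity} condition, the \emph{associative Yang--Baxter equation}
and its \emph{dual} are
\begin{align}
r^{12}_{12} &= - r^{21}_{21}, \label{E:unit}\\
r^{12}_{12}\, r^{23}_{13} &= r^{13}_{13}\, r^{12}_{32} +
r^{23}_{23}\, r^{13}_{12}, \label{E:AYBE}\\
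r^{23}_{23}\, r^{12}_{13} &= r^{12}_{12}\, r^{13}_{23} +
r^{13}_{13}\, r^{23}_{21}. \label{E:dual}
\end{align}
The third equation follows from the other two: interchange $1$ and $2$ in all
indices of \eqref{E:AYBE} and apply \eqref{E:unit} twice. The \emph{gauge
transformation} by a holomorphic function $\phi(v,y) \in \GL_n(\CC)$ is
\begin{equation}\label{E:gauge}
r \mapsto \bigl(\phi(v_1, y_1) \otimes \phi(v_2, y_2)\bigr)\; r \;
\bigl(\phi(v_2, y_1)^{-1} \otimes \phi(v_1, y_2)^{-1}\bigr).
\end{equation}

For a meromorphic function $\bar{r}(y) \in \sln \otimes \sln$ put
$\bar{r}^{ij} = \bar{r}(y_j - y_i)^{ij}$. It is \emph{unitary} if
$\bar{r}^{12} = -\bar{r}^{21}$, and the \emph{classical Yang--Baxter equation}
reads
\begin{equation}\label{E:CYBE}
[\bar{r}^{12}, \bar{r}^{13}] + [\bar{r}^{12}, \bar{r}^{23}] +
[\bar{r}^{13}, \bar{r}^{23}] = 0.
\end{equation}
A non-constant solution is \emph{elliptic} if it is doubly periodic,
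\emph{trigonometric} if it is a rational function of $\exp(\alpha y)$ for some
$\alpha \in \CC^*$, and \emph{rational} if it is a rational function of $y$.

We identify a tensor $\sum a_\nu \otimes b_\nu$ with the linear map
$a \mapsto \sum \tr(a_\nu a)\, b_\nu$ of $\Mat_n(\CC)$, respectively of $\sln$,
and call it \emph{non-degenerate} if this map is invertible. The identity of
$\Mat_n(\CC)$ corresponds to the flip $P = \sum e_{ij} \otimes e_{ji}$, and the
identity of $\sln$ to $\Omega = P - \frac{1}{n} \one \otimes \one$. For every
tensor $c$ and every matrix $a$ we have
\begin{equation}\label{E:flip}
P^{23} c^{13} = c^{12} P^{23}, \qquad c^{23} P^{13} = P^{13} c^{21}, \qquad
[a \otimes \one + \one \otimes a, \Omega] = 0.
\end{equation}

\section{Weierstra\ss{} curves and their line bundles}\label{S:curves}

We fix the following data for the rest of the article.
\begin{itemize}
\item A flat projective morphism $E \to T$ to a reduced complex space, whose
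fibres are integral curves of arithmetic genus one, and a section
$e: T \to \breve{E}$.
\item A nowhere vanishing section $\omega$ of the dualizing sheaf
$\omega_{E/T}$.
\item Coprime integers $n \ge 1$ and $d$, the moduli space $M \to T$ of
fibrewise stable vector bundles of rank $n$ and degree $d$, and a universal
family $\kP$ on $M \times_T E$.
\end{itemize}
Thus morphisms $B \to M$ over $T$ correspond to families of such bundles on
$B \times_T E$, up to twists by line bundles on $B$. A point $v \in M_t$
corresponds to a bundle $\kP^v$ on $E_t$. All our assertions are local on $T$,
so we shrink $T$ whenever necessary.

\subsection{Standard facts}
Let $C$ denote a fibre of $E \to T$.

\smallskip
\noindent
(A) Vector bundles on $C$ and their sections are algebraic (GAGA), and
$\chi(\kF) = \deg(\kF)$. Every line bundle comes from a divisor supported in
$\breve{C}$. If a rational function $f$ is regular at the singular point, then
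the residues of $f\omega$ at the points of $\breve{C}$ add up to zero. For
singular curves see \cite[Chapter IV]{Serre}.

\smallskip
\noindent
(B) Let $q: X \to B$ be a proper flat family of curves and $\kF$ a vector
bundle on $X$. If $\kF$ is acyclic on every fibre, then
$q_*\kF = R^1q_*\kF = 0$ \cite[Chapter III]{BS}. If $q$ is a projective
morphism of algebraic varieties, $\kF$ is algebraic and $h^0(X_b, \kF_b)$ is
constant, then $q_*\kF$ is an algebraic vector bundle with fibres
$H^0(X_b, \kF_b)$ \cite[Corollary III.12.9]{Hartshorne}.

\smallskip
\noindent
(C) A non-zero map between stable bundles of equal rank and degree is an
isomorphism, and the endomorphisms of a stable bundle $\kV$ are scalars. On $C$
this gives $h^1(\sEnd\, \kV) = 1$. As there is no $H^2$ on a curve, deformations
are unobstructed, and $M \to T$ is smooth of relative dimension one.

\smallskip
\noindent
(D) Locally on $T$, the triple $(E, e, \omega)$ is a pull-back of the
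Weierstra\ss{} family of projective cubics
$$
Y^2 = 4X^3 - g_2 X - g_3, \qquad e = \infty, \qquad \omega = dX/Y, \qquad
(g_2, g_3) \in \CC^2.
$$
This is the usual consequence of the Riemann--Roch theorem
\cite[\S\S 1--2]{Deligne}.

\subsection{Translations and the $\sigma$-function}
The vector field $Y \partial_X + (6X^2 - g_2/2)\, \partial_Y$ is tangent to the
cubics and dual to $\omega$ on their smooth loci. It is therefore holomorphic
on the whole Weierstra\ss{} family. Since the fibres are compact, its flow
defines a holomorphic action $(\tau_s)_{s \in \CC}$ of $\CC$ on $E$ over $T$,
which preserves $\omega$.

On a fibre $C = E_t$ put $[y] = \tau_y(e)$. This identifies $\breve{C}$ with
$\CC/\Lambda$ for a discrete subgroup $\Lambda = \Lambda_t$, the form $\omega$
with $dy$, and $X$ with the Weierstra\ss{} function $\wp(y)$. Let
$\sigma = \sigma_t$ be the odd entire function with $(\log \sigma)'' = -\wp$ and
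$\sigma'(0) = 1$. Its zeros are simple and form the set $\Lambda$. Near $y = 0$
the function $\wp - y^{-2}$ is holomorphic in $(t,y)$. Integrating twice, we see
that $\sigma_t(y)/y$ is a holomorphic unit there. The three possibilities are
classical.
\begin{itemize}
\item If $C$ is smooth, then $\Lambda$ is a lattice and the rational functions
on $C$ are the elliptic functions for $\Lambda$.
\item If $C$ is nodal, then $(g_2, g_3) = (4k^4/3,\, 8k^6/27)$ with $k \ne 0$,
and
$$
\Lambda = \frac{\pi}{k}\ZZ, \qquad
\wp = \frac{k^2}{\sin^2 ky} - \frac{k^2}{3}, \qquad
\sigma = \frac{\sin ky}{k} \exp\Bigl(\frac{k^2y^2}{6}\Bigr).
$$
The function field is $\CC(w)$ with $w = \exp(2iky)$. A function is regular at
the node if it takes the same finite value at $w = 0$ and $w = \infty$.
\item If $C$ is cuspidal, then $\Lambda = 0$, $\wp = y^{-2}$ and $\sigma = y$.
The function field is $\CC(y)$. A function is regular at the cusp if it equals
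a constant plus $O(y^{-2})$ at $y = \infty$.
\end{itemize}
In each case $\breve{C} = \CC/\Lambda$ is an algebraic group, and the
translations $\tau_s$ give an algebraic action of it on $C$.

For a finite divisor $D = \sum m_j (a_j)$ on $\CC$ we put
$$
\deg D = \sum m_j, \qquad \Sigma(D) = \sum m_j a_j, \qquad
\sigma_D(y) = \prod \sigma(y - a_j)^{m_j}.
$$

\begin{lemma}[Abel]\label{L:Abel}
If $\deg D = 0$ and $\Sigma(D) = 0$, then $\sigma_D$ is a rational function on
$C$. It is a unit at the singular point, and its divisor is $\sum m_j [a_j]$.
\end{lemma}

\begin{proof}
For smooth $C$ see \cite[Chapter XX]{WW}. For nodal $C$ the exponential factors
multiply to a constant, and $\sigma_D$ is a non-zero multiple of
$\prod \bigl(w - \exp(2ika_j)\bigr)^{m_j}$. This product equals $1$ at $w = 0$
and at $w = \infty$. For cuspidal $C$ we have
$\sigma_D = \prod (1 - a_j/y)^{m_j} = 1 + O(y^{-2})$.
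\end{proof}

\subsection{Framed line bundles}
A \emph{framing} of a vector bundle $\kF$ on $C$ is a holomorphic
trivialization of its pull-back along $\CC \to C$, $y \mapsto [y]$. Framings
pass to duals and tensor products. They also pass to translates, because
$(\tau_s^*\kF)|_{[y]} = \kF|_{[y+s]}$.

Let $\kO(D)$ be the line bundle $\kO_C\bigl(\sum m_j [a_j]\bigr)$, framed by
sending a local section $f$ to the holomorphic function $f \sigma_D$. For
$v \in \CC$ we set
$$
\kL_v = \kO\bigl((0) - (v)\bigr).
$$
As $t$ and $v$ vary, these bundles form a line bundle on $E \times \CC$, and
the framings $f \mapsto f \sigma_t(y)/\sigma_t(y-v)$ trivialize it
holomorphically near $v = y = 0$.

\begin{corollary}\label{C:line}
There are isomorphisms of framed line bundles
$$
\kL_v \otimes \kL_{v'} \cong \kL_{v+v'}, \qquad
\tau_s^* \kO(D) \cong \kO(D) \otimes \kL_{s \deg D}, \qquad
\tau_s^* \kL_v \cong \kL_v.
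$$
The line bundle underlying $\kL_v$ is trivial only for $v \in \Lambda$.
\end{corollary}

\begin{proof}
We have $\kO(D) \otimes \kO(D') = \kO(D + D')$ and
$\tau_s^*\kO(D) = \kO\bigl(\sum m_j (a_j - s)\bigr)$ as framed bundles. If $D$
and $D'$ have the same $\deg$ and $\Sigma$, then multiplication by
$\sigma_{D - D'}$ is a framed isomorphism $\kO(D) \to \kO(D')$ by Lemma
\ref{L:Abel}. This gives the three formulae. A function with divisor
$[0] - [v] \ne 0$ would define a morphism $C \to \PP^1$ of degree one, hence an
isomorphism, which is impossible.
\end{proof}

\section{Cauchy kernels and the associative $r$-matrix}\label{S:kernel}

\begin{lemma}\label{L:kernel}
Let $B \to T$ be any morphism of complex spaces and $\kF$ a vector bundle on
$Z = B \times_T E$ which is acyclic on every fibre. Denote by $q_1, q_2$ the
projections of $\breve{Z} \times_B Z$ and by $\Delta$ the diagonal. There is a
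unique section $S_\kF$ of $\sHom(q_1^*\kF, q_2^*\kF)(\Delta)$ such that
$$
\res_{y_2 = y_1} S_\kF(y_1, y_2)\, \omega(y_2) = \id.
$$
Its formation commutes with every base change $B' \to B$.
\end{lemma}

\begin{proof}
Put $\kG = \sHom(q_1^*\kF, q_2^*\kF)$. In a fibre coordinate $y$ with
$\omega = dy$, the diagonal has the equation $y_2 - y_1 = 0$, and the residue is
multiplication by $y_2 - y_1$ followed by restriction to $\Delta$. So we have
an exact sequence
$$
0 \lar \kG \lar \kG(\Delta) \xrightarrow{\ \res\ } \kG|_\Delta \lar 0.
$$
The bundle $\kG$ is acyclic on the fibres of $q_1$. By (B), the residue induces
an isomorphism on direct images under $q_1$, hence on global sections. A
pull-back of $S_\kF$ again has residue $\id$, which proves the last claim.
\end{proof}

We call $S_\kF$ the \emph{Cauchy kernel} of $\kF$. On a single fibre, and for
$a \in \kF|_{y_1}$, the section $S_\kF(y_1, -)\, a$ is the only section of
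$\kF(y_1)$ with residue $a$. From now on, residues are always taken with respect
to $\omega$. If $\kF$ is framed, then $S_\kF$ becomes a meromorphic matrix
function on $\CC^2$.

\begin{example}\label{Ex:scalar}
For $v \notin \Lambda$ the bundle $\kL_v$ is non-trivial of degree zero, hence
acyclic. As a framed bundle it is isomorphic to
$\kO\bigl((y_1 - v) - (y_1)\bigr)$. The constant $1$ is a meromorphic section of
the latter whose only pole is a simple one at $[y_1]$. In the framing it equals
$\sigma(y - y_1 + v)/\sigma(y - y_1)$. Dividing by the residue, we get
$$
S_{\kL_v}(y_1, y_2) =
\frac{\sigma(v + y_2 - y_1)}{\sigma(v)\, \sigma(y_2 - y_1)}.
$$
\end{example}

For $v_1 \ne v_2$ in $M_t$, the bundle $\sHom(\kP^{v_1}, \kP^{v_2})$ has degree
zero and no sections, so it is acyclic. Lemma \ref{L:kernel} therefore applies
over the complement of the diagonal in $M \times_T M$.

\begin{definition}\label{D:r}
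The \emph{geometric associative $r$-matrix} is the Cauchy kernel of
$\sHom(\kP^{v_1}, \kP^{v_2})$, regarded by means of the trace pairing as a
tensor
$$
r(v_1, v_2; y_1, y_2) \in
\Hom(\kP^{v_2}|_{y_1}, \kP^{v_1}|_{y_1}) \otimes
\Hom(\kP^{v_1}|_{y_2}, \kP^{v_2}|_{y_2}).
$$
Its expression in a local trivialization $\xi$ of $\kP$ is denoted by $r^\xi$.
\end{definition}

As a linear map, $r$ is the inverse of the residue at $y_1$ followed by the
evaluation at $y_2$. It is thus the tensor considered in \cite{BK}. By
construction, it is holomorphic in all variables, including $t$, wherever
$v_1 \ne v_2$ and $y_1 \ne y_2$.

\begin{proposition}\label{P:AYBE}
The tensor $r$ satisfies \eqref{E:unit}, \eqref{E:AYBE} and \eqref{E:dual}. It
is non-degenerate exactly where $\kP^{v_1}(y_2) \not\cong \kP^{v_2}(y_1)$.
\end{proposition}

\begin{proof}
Since $T$ is reduced, we may work on one fibre $C = E_t$. Fix distinct points
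$v_1, v_2, v_3 \in M_t$ and distinct points $y_1, y_2 \in \breve{C}$, and put
$\kF_{kl} = \sHom(\kP^{v_k}, \kP^{v_l})$.

Given $a \in \kF_{12}|_{y_1}$ and $b \in \kF_{21}|_{y_2}$, let $f$ and $g$ be
the sections of $\kF_{12}(y_1)$ and $\kF_{21}(y_2)$ with residues $a$ and $b$.
The residue theorem for $\tr(fg)\, \omega$ says that
$$
\tr\bigl(f(y_2)\, b\bigr) + \tr\bigl(a\, g(y_1)\bigr) = 0.
$$
The first term is the trace pairing of $r(v_1, v_2; y_1, y_2)$ with
$a \otimes b$. The second is that of $r(v_2, v_1; y_2, y_1)$ with
$b \otimes a$. This proves \eqref{E:unit}.

Now let $y_3$ run through the whole curve $C$. Then
$$
r^{12}_{12}\, r^{23}_{13} - r^{13}_{13}\, r^{12}_{32} -
r^{23}_{23}\, r^{13}_{12}
$$
is a meromorphic section of the acyclic bundle
$\kF_{21}|_{y_1} \otimes \kF_{32}|_{y_2} \otimes \kF_{13}$, with at most simple
poles at $y_2$ and $y_1$ and no others. Its residues at these points are
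\begin{gather*}
r(v_1, v_2; y_1, y_2)^{12}\, P^{23} - P^{23}\, r(v_1, v_2; y_1, y_2)^{13}, \\
- P^{13}\, r(v_3, v_2; y_1, y_2)^{12} - r(v_2, v_3; y_2, y_1)^{23}\, P^{13}.
\end{gather*}
By \eqref{E:flip} the first is zero, and the second equals
$-P^{13}(r^{12}_{32} + r^{21}_{23})$, which is zero by unitarity. So the section
is holomorphic, and therefore vanishes. This proves \eqref{E:AYBE}, and
\eqref{E:dual} follows as in Section \ref{S:YBE}.

Finally, the null space of $S_{\kF_{12}}(y_1, y_2)$ is isomorphic to
$$
H^0\bigl(\kF_{12}(y_1 - y_2)\bigr) =
\Hom\bigl(\kP^{v_1}(y_2), \kP^{v_2}(y_1)\bigr),
$$
and the last claim follows from (C).
\end{proof}

\section{Action of the Jacobian and of translations}\label{S:action}

Fix a point $o = (m_0, e_0) \in M \times_T \breve{E}$ over $t_0 \in T$. After
replacing the section $e$ by a translate $\tau_s \circ e$, we may assume that
$e_0 = e(t_0)$. Then $(t,y) \mapsto [y] \in E_t$ is a chart of $E$ at $e_0$.
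Choose a local section of $M \to T$ through $m_0$. It gives a fibrewise stable
bundle $\kV$ on $E$, and we fix a trivialization of $e^*\kV$. We keep the name
$\kV$ for its restriction to a fibre.

\begin{lemma}\label{L:chart}
The morphism $\mu: T \times \CC \to M$ which classifies the family
$\kV \otimes \kL_v$ is a local isomorphism at every point $(t,0)$.
\end{lemma}

\begin{proof}
If $\mu(t,v) = \mu(t,v')$, then taking determinants gives
$n(v - v') \in \Lambda_t$ by Corollary \ref{C:line}. So the map $\mu(t,-)$ of
Riemann surfaces is injective near $0$, and its derivative at $0$ is non-zero.
Now apply the inverse function theorem with parameter $t$.
\end{proof}

\begin{lemma}\label{L:translate}
On every fibre, $\tau_s^*\kV \cong \kV \otimes \kL_{sd/n}$ for all $s \in \CC$.
Locally on $T \times \CC$, these isomorphisms can be chosen holomorphic in
$(t,s)$.
\end{lemma}

\begin{proof}
Fix $t$. The bundles $\tau_s^*\kV$ form a family of stable bundles. By Lemma
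\ref{L:chart}, for small $s$ we have
$\tau_s^*\kV \cong \kV \otimes \kL_{\lambda(s)}$, where $\lambda$ is holomorphic
and $\lambda(0) = 0$. Write $\det \kV \cong \kO(D)$ with $\deg D = d$. Taking
determinants and using Corollary \ref{C:line}, we get
$sd - n\lambda(s) \in \Lambda_t$. As $\Lambda_t$ is discrete,
$\lambda(s) = sd/n$. By the same corollary, the set of all $s$ for which the
assertion holds is closed under addition. It contains a neighbourhood of $0$,
so it is all of $\CC$.

The classifying maps $T \times \CC \to M$ of the two families thus agree at
every point. They are equal because $T \times \CC$ is reduced. Hence the
families differ by a line bundle on $T \times \CC$, which is locally trivial.
\end{proof}

Put $\kA = \sEnd(\kV) = \kO \oplus \kB$, where $\kB$ is the bundle of traceless
endomorphisms. On each fibre, the isomorphism of Lemma \ref{L:translate} is
unique up to a scalar. Conjugation by it is therefore a \emph{canonical}
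isomorphism
$$
\theta_s: \tau_s^*\kA \lar \sEnd(\kV \otimes \kL_{sd/n}) = \kA,
$$
which respects the decomposition $\kO \oplus \kB$. We frame $\kA$ and $\kB$ by
the maps
$$
\kappa_y = \theta_y|_e: \quad \kA|_{[y]} \lar \kA|_e = \Mat_n(\CC).
$$

\begin{lemma}\label{L:difference}
If $\kB \otimes \kL_v$ is acyclic on $E_t$, then its Cauchy kernel, written in
the framing, depends only on $y_2 - y_1$.
\end{lemma}

\begin{proof}
Both $\theta_{y+s}$ and $\theta_y \circ \tau_y^*\theta_s$ are induced by
isomorphisms $\tau_{y+s}^*\kV \to \kV \otimes \kL_{(y+s)d/n}$, so they coincide.
At the point $e$ this reads $\kappa_{y+s} = \kappa_y \circ \theta_s|_{[y]}$,
which means that $\theta_s$ preserves the framings. Together with Corollary
\ref{C:line}, this shows that $\kF = \kB \otimes \kL_v$ is isomorphic to
$\tau_s^*\kF$ as a framed bundle. Since $\tau_s$ preserves $\omega$, the
uniqueness of Cauchy kernels gives
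\[
S_\kF(y_1 + s, y_2 + s) = S_{\tau_s^*\kF}(y_1, y_2) = S_\kF(y_1, y_2). \qedhere
\]
\end{proof}

We now define a trivialization $\zeta$ of $\kP$ near $o$. Restricting the
holomorphic isomorphisms of Lemma \ref{L:translate} to $e$, we obtain
isomorphisms
$$
\kV|_{[y]} \lar \kV|_e \otimes \kL_{yd/n}|_e
$$
for $(t,y)$ near $(t_0, 0)$. A local generator of the line bundle formed by the
$\kL_{yd/n}|_e$ turns them into a trivialization of $\kV$ near $e_0$, which
induces $\kappa$ on $\kA$. In the chart $\mu$, the families $\kP^v$ and
$\kV \otimes \kL_v$ are isomorphic over a neighbourhood of $(t_0, 0)$. Let
$\zeta$ be the tensor product of this trivialization of $\kV$ with the framing
of $\kL_v$.

\begin{theorem}\label{T:normal}
In the coordinates $v$ and $y$ introduced above, $r^\zeta$ has the form
\eqref{E:normal}. The function $\rho(t; v, y) - \Omega/y$ is holomorphic near
$(t_0; 0, 0)$ and takes values in $\sln \otimes \sln$.
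\end{theorem}

\begin{proof}
Let $v = v_2 - v_1 \ne 0$. By Corollary \ref{C:line} there is an isomorphism
$$
\sHom(\kP^{v_1}, \kP^{v_2}) \cong
\kA \otimes \kL_{v_1}^{-1} \otimes \kL_{v_2} \cong
\kL_v \oplus (\kB \otimes \kL_v),
$$
which carries the trivialization induced by $\zeta$ to the framing. Both
summands are thus acyclic, and the Cauchy kernel is the direct sum of their
kernels. The projection of $\Mat_n(\CC)$ onto $\CC\one$ is the tensor
$\frac{1}{n} \one \otimes \one$. By Example \ref{Ex:scalar}, the first summand
contributes the first term of \eqref{E:normal}. By Lemma \ref{L:difference},
the second contributes
$$
\rho(t; v, y) := S_{\kB \otimes \kL_v}(0, y) \in \sln \otimes \sln,
\qquad y = y_2 - y_1.
$$
The bundle $\kB \otimes \kL_v$ remains acyclic for $v = 0$, because $\kB$ has
degree zero and $\kV$ has only scalar endomorphisms. So Lemma \ref{L:kernel}
applies to it over a full neighbourhood of $(t_0, 0)$ in $T \times \CC$. It
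shows that $y \rho$ is holomorphic and equals $\Omega$ at $y = 0$.
\end{proof}

\section{Elliptic, trigonometric and rational solutions}\label{S:limit}

In this section $n \ge 2$. We fix a fibre $C = E_t$ and put
$$
\bar{r}_t(y) = S_\kB(0, y) \in \sln \otimes \sln,
$$
written in the framing $\kappa$. This function is meromorphic on $\CC$ and
extends the germ $\rho(t; 0, y)$. Its poles are simple and lie exactly at the
points of $\Lambda_t$. By Theorem \ref{T:normal}, the limit of
$(\pr \otimes \pr)\, r^\zeta$ for $v_2 \to v_1$ is $\bar{r}_t(y_2 - y_1)$.

\begin{proposition}\label{P:CYBE}
The function $\bar{r}_t$ is a unitary solution of \eqref{E:CYBE}, and it is
non-degenerate for generic $y$.
\end{proposition}

\begin{proof}
Unitarity is inherited from $r^\zeta$. Non-degeneracy holds because the residue
at $0$ is $\Omega$. Fix $y_1, y_2$ with $[y_1] \ne [y_2]$ and put
$c = \bar{r}_t(y_2 - y_1)$. By Lemma \ref{L:difference}, the left-hand side of
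\eqref{E:CYBE}, as a function of $y_3$, represents a meromorphic section of the
acyclic bundle $\sln \otimes \sln \otimes \kB$ on $C$. It has at most simple
poles at $[y_2]$ and $[y_1]$ and no others. Using unitarity for the second one,
we find the residues
$$
[c^{12} + c^{13}, \Omega^{23}] \qquad \text{and} \qquad
[c^{12} + c^{32}, \Omega^{13}].
$$
Both vanish by \eqref{E:flip}, so the section is zero.
\end{proof}

\begin{theorem}\label{T:type}
The function $u \mapsto \bar{r}_t(nu)$ is a rational function of the point
$[u] \in C$. Consequently, $\bar{r}_t$ is elliptic for smooth $C$,
trigonometric for nodal $C$, and rational for cuspidal $C$.
\end{theorem}

\begin{proof}
The bundles $\tau_{nu}^*\kV$ and $\kV \otimes \kO_C(e - [u])^{\otimes d}$ depend
only on $[u]$, and they form algebraic families over $\breve{C}$. By Lemma
\ref{L:translate} and Corollary \ref{C:line} they are isomorphic for every $u$.
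So the space of maps from the first to the second is always one-dimensional,
and by (B) these spaces form an algebraic line bundle on $\breve{C}$. A
generator of it over a Zariski open subset is an algebraic family of
isomorphisms, and it induces $\theta_{nu}$. Hence
$\kappa_{nu}: \kB|_{[nu]} \to \sln$ depends rationally on $[u]$.

For $a \in \sln = \kB|_e$, let $f_a$ be the section of $\kB(e)$ with residue
$a$. It is algebraic by (A). By definition, $\bar{r}_t(nu)$ is the linear map
$$
a \mapsto \kappa_{nu}\bigl(f_a([nu])\bigr),
$$
so it is rational in $[u]$. The function fields were listed in Section
\ref{S:curves}. In the three cases, $\bar{r}_t(y)$ is therefore periodic for
the lattice $n\Lambda_t$, a rational function of $\exp(2iky/n)$, and a rational
function of $y$, respectively.
\end{proof}

\section{Summary}\label{S:summary}

We can now state and prove the main result in full.

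\begin{theorem}\label{T:main}
Let $E \to T$, $\omega$, $M$ and $\kP$ be as in Section \ref{S:curves}, and let
$o = (m_0, e_0)$ be any point of $M \times_T \breve{E}$. Choose fibre
coordinates $v$ near $m_0$ and $y$ near $e_0$, and a trivialization $\xi$ of
$\kP$ near $o$. The function $r^\xi(t; v_1, v_2; y_1, y_2)$ of Definition
\ref{D:r} has the following properties.
\begin{enumerate}
\item It is a meromorphic germ on
$M \times_T M \times_T \breve{E} \times_T \breve{E}$ at $(m_0, m_0, e_0, e_0)$.
More precisely, $(v_1 - v_2)(y_1 - y_2)\, r^\xi$ is holomorphic in all
variables, including $t$.
\item For every $t$ it is unitary and satisfies the associative Yang--Baxter
equation and its dual. Away from its poles, it is non-degenerate exactly where
$\kP^{v_1}(y_2) \not\cong \kP^{v_2}(y_1)$.
\item Replacing $\xi$ by $\phi \circ \xi$, where $\phi(t, v, y) \in \GL_n(\CC)$
is holomorphic, changes $r^\xi$ by the gauge transformation \eqref{E:gauge}.
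\item Let $g: T' \to T$ be any morphism. Then $M \times_T T'$ is the moduli
space for the fibration $E \times_T T'$. If the form, the universal family, the
coordinates and the trivialization $\xi'$ are obtained by pull-back, then
$$
r^{\xi'}(t'; v_1, v_2; y_1, y_2) = r^\xi\bigl(g(t'); v_1, v_2; y_1, y_2\bigr).
$$
\item In suitable coordinates and a suitable trivialization it has the form
\eqref{E:normal}. In particular, it then depends only on $t$, $v_2 - v_1$ and
$y_2 - y_1$.
\item For $n \ge 2$, the limit of $(\pr \otimes \pr)\, r^\xi$ for $v_2 \to v_1$
exists. In the coordinates of {\rm (5)} it is gauge equivalent to
$\bar{r}_t(y_2 - y_1)$, where $\bar{r}_t$ is a non-degenerate unitary solution
of the classical Yang--Baxter equation which depends analytically on $t$. This
solution is elliptic, trigonometric or rational according as $E_t$ is smooth,
nodal or cuspidal.
\end{enumerate}
\end{theorem}

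\begin{proof}
Part (2) is Proposition \ref{P:AYBE}, and part (5) is Theorem \ref{T:normal}.
Part (3) is the rule for a change of bases in the two $\Hom$-spaces of
Definition \ref{D:r}. Part (1) holds for $r^\zeta$ by Theorem \ref{T:normal}.
It follows in general from (3), since a change of fibre coordinates multiplies
$v_1 - v_2$ and $y_1 - y_2$ by units.

For a space $B$ over $T'$ we have $B \times_{T'} (E \times_T T') = B \times_T E$.
This gives the claim about moduli spaces in (4), and the formula is the base
change property in Lemma \ref{L:kernel}.

For (6), write $\xi = \phi \circ \zeta$ and apply \eqref{E:gauge} to
\eqref{E:normal}, omitting $t$ from the notation for $\phi$. The tensor
$\one \otimes \one$ becomes
$$
\phi(v_1, y_1)\, \phi(v_2, y_1)^{-1} \otimes
\phi(v_2, y_2)\, \phi(v_1, y_2)^{-1}.
$$
Its image under $\pr \otimes \pr$ vanishes to second order along $v_1 = v_2$,
whereas its coefficient has only a simple pole there. So the limit exists and
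equals
$$
\bigl(\Ad \phi(v_1, y_1) \otimes \Ad \phi(v_1, y_2)\bigr)\,
\bar{r}_t(y_2 - y_1),
$$
which is a gauge transform of $\bar{r}_t$. The remaining assertions are Theorem
\ref{T:normal}, Proposition \ref{P:CYBE} and Theorem \ref{T:type}.
\end{proof}

\begin{remark}
By \eqref{E:normal}, the polar part of $r^\zeta$ at $v = 0$ is
$\frac{1}{nv}\, \one \otimes \one$. Up to rescaling $v$, this is the Laurent
expansion for which \cite[Remark 2.13]{BK} asks for an explanation. The reason
is that $\kL_v$ is the only summand of $\kL_v \oplus (\kB \otimes \kL_v)$ which
acquires cohomology at $v = 0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abedin} R.~Abedin,
\emph{Geometrization of solutions of the generalized classical Yang--Baxter
equation and a new proof of the Belavin--Drinfeld trichotomy},
arXiv:2107.10722.

\bibitem{Atiyah} M.~Atiyah,
\emph{Vector bundles over an elliptic curve},
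Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{BS} C.~B\u{a}nic\u{a}, O.~St\u{a}n\u{a}\c{s}il\u{a},
\emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem{BD} A.~Belavin, V.~Drinfeld,
\emph{Solutions of the classical Yang--Baxter equation for simple Lie
algebras}, Funct. Anal. Appl. \textbf{16} (1982), 159--180.

\bibitem{BG} I.~Burban, L.~Galinat,
\emph{Torsion free sheaves on Weierstra\ss{} cubic curves and the classical
Yang--Baxter equation}, Comm. Math. Phys. \textbf{364} (2018);
arXiv:1612.04586.

\bibitem{BH} I.~Burban, T.~Henrich,
\emph{Vector bundles on plane cubic curves and the classical Yang--Baxter
equation}, J. Eur. Math. Soc. \textbf{17} (2015); arXiv:1202.5738.

\bibitem{BK} I.~Burban, B.~Kreussler,
\emph{Vector bundles on degenerations of elliptic curves and Yang--Baxter
equations}, Mem. Amer. Math. Soc. \textbf{220} (2012); arXiv:0708.1685.
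Statements are cited by their numbers in the preprint.

\bibitem{BP} I.~Burban, A.~Peruzzi,
\emph{On elliptic solutions of the associative Yang--Baxter equation},
arXiv:2110.02853.

\bibitem{Cherednik} I.~Cherednik,
\emph{Definition of $\tau$-functions for generalized affine Lie algebras},
Funct. Anal. Appl. \textbf{17} (1983), 243--245.

\bibitem{Deligne} P.~Deligne,
\emph{Courbes elliptiques: formulaire (d'apr\`es J.~Tate)},
Modular functions of one variable IV, Lecture Notes in Math. \textbf{476},
Springer, 1975, 53--73.

\bibitem{Fay} J.~Fay,
\emph{The non-abelian Szeg\H{o} kernel and theta-divisor},
Contemp. Math. \textbf{136} (1992), 171--183.

\bibitem{Hartshorne} R.~Hartshorne,
\emph{Algebraic geometry}, Graduate Texts in Math. \textbf{52}, Springer, 1977.

\bibitem{Mukai} S.~Mukai,
\emph{Semi-homogeneous vector bundles on an abelian variety},
J. Math. Kyoto Univ. \textbf{18} (1978), 239--272.

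\bibitem{P1} A.~Polishchuk,
\emph{Classical Yang--Baxter equation and the $A_\infty$-constraint},
Adv. Math. \textbf{168} (2002), 56--95.

\bibitem{P3} A.~Polishchuk,
\emph{Triple Massey products on curves, Fay's trisecant identity and tangents
to the canonical embedding}, arXiv:math/0107194.

\bibitem{P2} A.~Polishchuk,
\emph{Massey products on cycles of projective lines and trigonometric solutions
of the Yang--Baxter equations}, Algebra, arithmetic, and geometry: in honor of
Yu.~I.~Manin, Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser, 2009.

\bibitem{P4} A.~Polishchuk,
\emph{Geometrization of trigonometric solutions of the associative and
classical Yang--Baxter equations}, arXiv:2006.06101.

\bibitem{Serre} J.-P.~Serre,
\emph{Algebraic groups and class fields}, Graduate Texts in Math.
\textbf{117}, Springer, 1988.

\bibitem{WW} E.~Whittaker, G.~Watson,
\emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

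\end{thebibliography}

\end{document}
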